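\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\av}{_{\mathrm{av}}}
\newcommand{\chisg}{\chi_{\mathrm{SG}}}
\newcommand{\Hr}{H_{\mathrm{r}}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Rigorous Bounds on the Almeida-Thouless Line in Three-Dimensional Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the three-dimensional Edwards-Anderson Ising spin glass with unit Gaussian bonds has no Almeida-Thouless transition at any temperature, including zero, in a Gaussian random field of strength $\Hr\ge 2.91$. The correlation length is bounded uniformly in size and temperature, and the Gibbs state is unique. For coordination number $z$ the field we need is of order $z$, as on the Bethe lattice, whereas earlier proofs needed order $z^2$ or more. At zero temperature we also exclude a transition down to arbitrarily weak fields on the diluted lattice, close enough to its percolation threshold. Weak fields on the undiluted lattice remain open.
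\end{abstract}

\maketitle

The zero-field transition of the three-dimensional Ising spin glass is well established numerically~\cite{ballesteros}, but its fate in a magnetic field is still disputed. Mean-field theory gives a line of transitions in the field--temperature plane, the Almeida-Thouless (AT) line~\cite{at}, on which the spin-glass susceptibility diverges. The ``replica symmetry breaking'' picture~\cite{mpv} carries this line over to short-range systems, where it would end at $T=0$ at a field $H_{\rm AT}>0$. In the ``droplet picture''~\cite{fh} the correlation length is finite in every nonzero field.

Young and Katzgraber~\cite{yk} tested these pictures by simulating the finite-size correlation length $\xi_L$ in a Gaussian random field. For a field of strength $0.3$, sizes $L\le12$ and temperatures $T\ge0.23$, the curves of $\xi_L/L$ did not cross. They concluded that there is no AT line, while noting that a crossover at larger sizes could not be excluded. Some later simulations support their conclusion~\cite{jkk,vms}. Others find a transition in four dimensions~\cite{banos} and signs of critical behavior in three~\cite{janus}.

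Only a proof can control \textit{all} sizes, and few are available. Aronow {\em et al}.~\cite{almp} show that below the mean-field AT line the susceptibility grows faster than any power of the dimension, but leave open whether it is finite in a given dimension. Itoi and Sakamoto~\cite{is} have announced that the overlap is self-averaging in a Gaussian field. That statement, which we do not use, would not bound the susceptibility or the correlation length.

Decay of correlations at all temperatures has been proved in very strong fields by disagreement percolation~\cite{vdbm,cjn,ap}. There one discards the sites whose field outweighs \textit{all} $z$ bonds together, and asks that the remaining sites not percolate. This takes a field of order $z^2$. For the model of Ref.~\cite{yk} it takes a field of about $12$, even if correlations between sites are ignored. Gamarnik, Goldberg and Weber~\cite{ggw} (at $T=0$) and Helmuth {\em et al}.~\cite{helmuth} combined random fields with the self-avoiding-walk recursion of Weitz~\cite{weitz}, but they too need a field growing at least as $z^2$.

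Here we show that the field only has to compete with \textit{one} bond at a time. As a result, the absence of an AT line becomes a theorem in an explicit region of the phase diagram, which includes all fields above $2.91$. To our knowledge this is the strongest rigorous bound on $H_{\rm AT}$. It does not reach the weak fields simulated in Ref.~\cite{yk}, except on diluted lattices at $T=0$. Our starting point is the vertex deletion of Refs.~\cite{weitz,ggw}, together with the idea~\cite{ggw} of averaging over the local field. The first two bounds below have the form of Fisher's bound for ferromagnets~\cite{fisher}.

We consider the Hamiltonian
\begin{equation}
{\cal H}=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j-\sum_i h_iS_i ,
\end{equation}
with $S_i=\pm1$. Unless stated otherwise, the bonds and fields are independent centered Gaussian variables with standard deviations $1$ and $\Hr>0$. We write $\langle\cdots\rangle$ for the thermal average, $[\cdots]\av$ for the disorder average, and $\beta=1/T$. At $T=0$ the thermal average is the value in the ground state, which in a finite system is unique with probability one.

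On a periodic simple cubic lattice with $N=L^3$ sites and $T>0$, put $C_{ij}=\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle$. The quantities measured in Ref.~\cite{yk} are
\begin{align}
\chisg(\mathbf k)&=\frac1N\sum_{i,j}[C_{ij}^2]\av\,
e^{i\mathbf k\cdot(\mathbf R_i-\mathbf R_j)},\\
\xi_L&=\frac{1}{2\sin(\pi/L)}
\left[\frac{\chisg(0)}{\chisg(\mathbf k_{\min})}-1\right]^{1/2},
\label{xi}
\end{align}
where $\mathbf k_{\min}=(2\pi/L,0,0)$. On an AT line $\chisg(0)$ diverges and $\xi_L$ grows in proportion to $L$.

Our proofs delete one site at a time, so we work on an arbitrary finite graph and allow an additional nonrandom field $a_i$ at each site. Summing over all spins except $S_k$ leaves a weight proportional to $\exp[\beta(h_k+Y_k)S_k]$, which defines the effective field $Y_k$. The response of $S_j$ to a reversal of $S_k$ is
\begin{equation}
X_{kj}=\tfrac12\big(\langle S_j\rangle_{S_k=+1}-\langle S_j\rangle_{S_k=-1}\big),
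\end{equation}
with $X_{kk}=1$. At $T=0$, $X_{kj}^2$ equals one if $j$ lies in the lowest-energy droplet containing $k$, and zero otherwise. We shall use repeatedly that \textit{neither $Y_k$ nor $X_{kj}$ depends on $h_k$}.

Define
\begin{align}
u(J,y)&=\frac T2\ln\frac{\cosh\beta(y+J)}{\cosh\beta(y-J)},\\
w(J,y)&=\frac{\partial u}{\partial y}
=\frac{\sinh2\beta J}{\cosh2\beta y+\cosh2\beta J}.
\end{align}
Equivalently, $2w=\tanh\beta(y+J)-\tanh\beta(y-J)$. At $T=0$ we take limits, so that $|w|=1$ for $|y|<|J|$ and $w=0$ for $|y|>|J|$. As functions of $h_k$, the partition function $Z$ is proportional to $\cosh\beta(h_k+Y_k)$, and $\langle S_j\rangle$ is a constant plus $X_{kj}\tanh\beta(h_k+Y_k)$. Changing the field at $k$ from $h_k-J$ to $h_k+J$ therefore gives
\begin{align}
\Delta(T\ln Z)&=2\,u(J,h_k+Y_k),\label{dF}\\
\Delta\langle S_j\rangle&=2\,w(J,h_k+Y_k)\,X_{kj}.\label{dS}
\end{align}

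Among intervals of a given length, the centered one has the largest Gaussian probability. Hence, if $f\ge0$ is even and nonincreasing in $|y|$, then for every constant $Y$
\begin{equation}
[f(h+Y)]\av\le[f(h)]\av .
\label{shift}
\end{equation}
This applies to $|w|$ and $w^2$. The weights in our bounds will be
\begin{equation}
p_1=[\,|w(J,h)|\,]\av,\qquad p_2=[\,w(J,h)^2]\av ,
\end{equation}
averaged over a single bond and a single field.

Now $|w|\le1$ and $\int|w|\,dy=2|J|$. Among functions with these two properties, the Gaussian average is largest for the indicator of $|y|<|J|$. Thus \textit{at every temperature}
\begin{equation}
p_2\le p_1\le p_0\equiv\Prob(|h|<|J|)=\frac2\pi\arctan\frac1{\Hr}.
\label{p0}
\end{equation}
For a bound that improves with temperature we use
\begin{equation}
\int w^2\,dy=2|J|-T+\frac{4|J|}{e^{4\beta|J|}-1}.
\end{equation}
We replace the density of $h$ by its maximum and, in the last term only, do the same for the density of $J$. This gives
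\begin{equation}
p_2\le\frac{2}{\pi\Hr}\left(1-\sqrt{\frac\pi8}\,T+\frac{\pi^2}{48}T^2\right).
\label{p2}
\end{equation}

Our first result bounds the correlations. Sums over $\gamma$ run over self-avoiding walks, and $|\gamma|$ is the number of steps.

\smallskip
\textbf{Theorem 1.} \textit{On any finite graph, for any $a_i$, any $T\ge0$, and independent bonds with a common symmetric distribution,}
\begin{equation}
[X_{ij}^2]\av\le\sum_{\gamma:\,i\to j}p_2^{|\gamma|}.
\label{saw}
\end{equation}
\textit{For $T>0$, $[C_{ij}^2]\av$ is at most $A=[\sech^4\beta h]\av$ times the same sum.}
\smallskip

\textit{Proof.} We use induction on the number of sites. The case $i=j$ is trivial, so let $i\ne j$. Write the bonds at $i$ as $J_{ik}=\epsilon_k|J_{ik}|$, where the $\epsilon_k$ are independent fair signs. Delete $i$, add $\epsilon_k|J_{ik}|$ to the field of each neighbor $k$, and call $m(\epsilon)$ the resulting value of $\langle S_j\rangle$. Then
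\begin{equation}
X_{ij}=\tfrac12\big(m(\epsilon)-m(-\epsilon)\big).
\end{equation}

Expand $m(\epsilon)=\sum_B m_B\prod_{k\in B}\epsilon_k$ over subsets $B$ of the neighbors. Let $D_km$ be half the change in $m$ when $\epsilon_k$ goes from $-1$ to $+1$. With an overbar for the average over signs, orthogonality gives, as in the Poincar\'e inequality on the hypercube~\cite{odonnell},
\begin{equation}
\overline{X_{ij}^2}=\sum_{|B|\ \mathrm{odd}}m_B^2
\le\sum_B|B|\,m_B^2=\sum_k\overline{(D_km)^2}.
\end{equation}
By Eq.~(\ref{dS}),
\begin{equation}
D_km=w(|J_{ik}|,h_k+Y'_k)\,X'_{kj}.
\end{equation}
The primes refer to the graph without $i$, with $a_l$ replaced by $a_l+J_{il}$ at the neighbors $l\ne k$.

Neither $Y'_k$ nor $X'_{kj}$ depends on $h_k$ or on $J_{ik}$. Averaging over these two variables first and using Eq.~(\ref{shift}), we obtain
\begin{equation}
[X_{ij}^2]\av\le p_2\sum_k[(X'_{kj})^2]\av .
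\end{equation}
Once the $J_{il}$ are fixed, the primed system is covered by the induction hypothesis. Its walks are exactly those from $k$ to $j$ that avoid $i$, which proves Eq.~(\ref{saw}). Finally $C_{ij}=X_{ij}\sech^2\beta(h_i+Y_i)$, and averaging its square over $h_i$ with Eq.~(\ref{shift}) gives the factor $A$. $\square$
\smallskip

Let $c_n$ be the number of $n$-step self-avoiding walks from the origin of the infinite cubic lattice, and let $\mu=\lim c_n^{1/n}$. The rigorous bound $\mu\le4.7387$ is due to P\"onitz and Tittmann~\cite{pt}. The periodic lattice has at most $c_n$ such walks, since each lifts to a different walk on the infinite lattice. If $\mu p_2<1$, then $[C_{ij}^2]\av$ decays exponentially with distance, and for every $L\ge3$
\begin{equation}
\chisg(0)\le A\sum_{n\ge0}c_np_2^n<\infty .
\end{equation}

To bound $\xi_L$, put $K=\sum_n n^2c_np_2^n$. Since $|\sin n\theta|\le n|\sin\theta|$,
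\begin{equation}
\chisg(0)-\chisg(\mathbf k_{\min})\le2AK\sin^2(\pi/L).
\end{equation}
Also $\chisg(0)\ge[C_{ii}^2]\av=[\sech^4\beta(h_i+Y_i)]\av$. For even $f\ge0$ and constant $Y$, shifting the Gaussian gives
\begin{equation}
[f(h+Y)]\av=e^{-Y^2/2\Hr^2}\,[f(h)\cosh(hY/\Hr^2)]\av .
\end{equation}
Because $|Y_i|\le\sum_k|J_{ik}|$, we have $[Y_i^2]\av\le36$. Jensen's inequality then yields $\chisg(0)\ge Ae^{-18/\Hr^2}$. The factor $A$ cancels in Eq.~(\ref{xi}), leaving
\begin{equation}
\limsup_{L\to\infty}\xi_L^2\le\tfrac12K\,e^{18/\Hr^2}.
\label{xibound}
\end{equation}
So $\xi_L/L\to0$, with no possibility of a crossover at large sizes.

At $\Hr=2.91$, Eq.~(\ref{p0}) gives $p_0<0.2108$ and hence $\mu p_0<0.999$. For $\Hr\ge2.91$ we may therefore replace $p_2$ by $p_0$, and Eq.~(\ref{xibound}) holds \textit{uniformly in temperature}. At $T=0$, Eq.~(\ref{saw}) shows that the droplets have finite mean volume. The elementary bound $\mu\le5$ would already give these conclusions for $\Hr\ge3.08$. Table~\ref{tab} lists the lower fields that suffice at $T>0$.

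\begin{table}
\caption{For the simple cubic lattice, $\chisg$ and $\xi_L$ stay bounded as $L\to\infty$ whenever $\Hr$ is at least the value shown. The first entry follows from Eq.~(\ref{p0}) and the others from Eq.~(\ref{p2}), with $\mu\le4.7387$. The temperature $0.23$ is the lowest one in Ref.~\cite{yk}, and $0.95$ is close to the zero-field transition.}
\label{tab}
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}}lccccc}
\hline\hline
$T$ & any & 0.23 & 0.50 & 0.75 & 0.95\\
\hline
$\Hr$ & 2.91 & 2.62 & 2.23 & 1.95 & 1.79\\
\hline\hline
\end{tabular*}
\end{table}

It is instructive to compare with mean-field theory. On a graph of maximum degree $z$ our condition is met if $(z-1)p_2<1$. For bonds $\pm1$ at $T=0$ and large $z$, this reads $\Hr\gtrsim\sqrt{2/\pi}\,z$. That is the leading behavior of the AT field on the Bethe lattice found by the cavity method~\cite{delbono}, \textit{including the prefactor}.

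Periodic boundary conditions might miss states that are selected by boundary spins adapted to the disorder. To exclude these, we add a further field $\delta_v$ at each site, with $|\delta_v|\le b_v$ for given constants $b_v\ge0$. Let $W_i$ be the difference between the largest and smallest values of $Y_i$ as all the $\delta_v$ vary, \textit{in a given sample}. Such extremal fields were studied on the Bethe lattice in Ref.~\cite{ppr}.

\smallskip
\textbf{Theorem 2.} \textit{On any finite graph, for any $a_i$ and any $T\ge0$,}
\begin{equation}
[W_i]\av\le2\sum_v b_v\sum_{\gamma:\,i\to v}p_1^{|\gamma|}.
\label{range}
\end{equation}
\textit{If $\mu p_1<1$, the infinite cubic lattice has, with probability one, a unique Gibbs state (at $T=0$, a unique ground state). In particular this holds at every $T\ge0$ if $\Hr\ge2.91$.}
\smallskip

\textit{Proof.} Delete $i$, and let $Z_\pm$ be the partition function with $\pm J_{ik}$ added to the field of every neighbor $k$. Then $Y_i=a_i+\delta_i+(T/2)\ln(Z_+/Z_-)$. Pass from $Z_-$ to $Z_+$ one neighbor at a time. By Eq.~(\ref{dF}),
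\begin{equation}
Y_i=a_i+\delta_i+\sum_k u(J_{ik},h_k+Y_k').
\end{equation}
Here $Y'_k$ is computed without $i$, with $+J_{il}$ added at the neighbors before $k$ and $-J_{il}$ at those after it.

As the $\delta_v$ vary, $Y'_k$ stays in an interval $I_k$ of length $W'_k$ that depends on neither $h_k$ nor $J_{ik}$. The $k$th term varies by at most $\int_{I_k}|w(J_{ik},h_k+y)|\,dy$. By Eq.~(\ref{shift}), the average of this integral over $h_k$ and $J_{ik}$ is at most $p_1W'_k$. Hence
\begin{equation}
[W_i]\av\le2b_i+p_1\sum_k[W'_k]\av ,
\end{equation}
and Eq.~(\ref{range}) follows by induction as before.

Now take a cube of side $2R+1$ centered on $i$, and let $b_v$ be the sum of $|J|$ over the bonds from $v$ to the outside. These bonds are independent of the interior, and $[b_v]\av\le3$. Every boundary condition is an allowed choice of $\delta$, so $[W_i]\av\le6\sum_{n\ge R}c_np_1^n$, which vanishes exponentially in $R$. Averaged over $h_i$, the range of $\langle S_i\rangle=\tanh\beta(h_i+Y_i)$ is at most $2W_i/(\sqrt{2\pi}\Hr)$. Letting $R\to\infty$, we see that with probability one all infinite-volume states have the same $\langle S_i\rangle$.

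At $T=0$ this is the claim. At $T>0$ we repeat the argument with any finite set of spins frozen to prescribed values, which only deletes sites and changes the $a_v$. All Gibbs states then have the same conditional one-spin probabilities. Products of these give every finite marginal, so the states coincide. $\square$
\smallskip

To go to weaker fields we must avoid counting walks that repeatedly cover the same region. At $T=0$ this can be done by comparison with a cascade that has no frustration, the linear threshold model of Ref.~\cite{kkt}. Initially all sites are standing. A site $v$ topples, permanently, as soon as
\begin{equation}
|h_v|\le b_v+\sum_{l\ \mathrm{toppled}}|J_{lv}| .
\end{equation}
In contrast to disagreement percolation, only bonds to sites that have \textit{already toppled} count against the field.

\smallskip
\textbf{Theorem 3.} \textit{Fix any bonds on a finite graph, and take $a_v=0$. Let the fields be independent, with even densities that are nonincreasing in $|h|$. The probability that the ground-state spin at $i$ depends on $\delta$ is at most the probability that $i$ topples.}
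\smallskip

\textit{Proof.} For a set of sites $\Lambda$ put $b_v(\Lambda)=b_v+\sum_{l\notin\Lambda}|J_{lv}|$. Call a configuration $s$ on $\Lambda$ a \textit{screen} if, for every nonempty $B\subset\Lambda$,
\begin{equation}
\sum_{v\in B}\Big(s_vh_v-b_v(\Lambda)
+\sum_{l\in\Lambda\setminus B}J_{lv}s_ls_v\Big)>0 .
\label{screen}
\end{equation}
Flipping $B$ then raises the energy whatever $\delta$ and the spins outside $\Lambda$ may be. The ground state therefore equals $s$ on $\Lambda$ for every $\delta$. Let $P$ be the probability that some screen contains $i$, and $Q$ the probability that $i$ never topples. It suffices to show that $P\ge Q$.

If all $b_v$ vanish, the ground state of the whole graph is a screen, so $P=1$. Otherwise choose $v$ with $b\equiv b_v>0$. Let $\phi$ be the density of $h_v$ and let $\rho=\Prob(|h_v|\le b)$. We introduce two simpler systems:

(i) The site $v$ is deleted, and each $b_l$ is increased by $|J_{lv}|$. If $v=i$ we set $P_{\rm i}=Q_{\rm i}=0$.

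(ii) The site $v$ is kept, $b_v$ is set to zero, and $h_v$ is given the density $\psi(y)=\phi(|y|+b)/(1-\rho)$. This density is again even and nonincreasing in $|y|$. If $\rho=1$ this system is not needed.

In the cascade, $v$ either topples at once or is left with the threshold $|h_v|-b$. Thus
\begin{equation}
Q=\rho\,Q_{\rm i}+(1-\rho)\,Q_{\rm ii}.
\label{Q}
\end{equation}

For the spin glass, fix all fields except $h_v$. The screens that avoid $v$ are exactly those of system (i), and do not depend on $h_v$. For screens containing $v$, Eq.~(\ref{screen}) involves $h_v$ and $b$ only through $s_vh_v-b$, and is increasing in it. So a screen containing $i$ and $v$, with $s_v=\pm1$, exists precisely when $\pm h_v>r_\pm+b$. The thresholds $r_\pm$, which may be $+\infty$, do not depend on $h_v$ or $b$. These two half-lines are disjoint even for $b=0$, because a screen fixes the ground-state value of $S_v$.

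Since $|y+b|\le|y|+b$, each half-line has probability
\begin{equation}
\int_{r_\pm}^\infty\phi(y+b)\,dy\ge(1-\rho)\int_{r_\pm}^\infty\psi(y)\,dy .
\end{equation}
The last integral is the probability of the corresponding half-line in system (ii). Averaging over those values of the other fields for which no screen of system (i) contains $i$, we find $P-P_{\rm i}\ge(1-\rho)(P_{\rm ii}-P_{\rm i})$, that is,
\begin{equation}
P\ge\rho\,P_{\rm i}+(1-\rho)\,P_{\rm ii}.
\label{P}
\end{equation}
System (i) has fewer sites. System (ii) has the same sites, but fewer with $b_v>0$. Induction with Eqs.~(\ref{Q}) and (\ref{P}) therefore gives $P\ge Q$. $\square$
\smallskip

We apply this to the cubic lattice in which each Gaussian bond is present with probability $x$. Let $x_c$ be the bond percolation threshold (numerically about $0.249$). For $x>x_c$ the zero-field ground state has long-range order, since reversing one spin of the infinite cluster at least cost reverses the whole cluster.

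Start the cascade from the outside of a cube. Test, one at a time, the bonds leading from a toppled or outside site to a standing one. Reveal only whether the bond is present and whether the standing site topples. Untested bonds are independent of this history. A site that has survived $k-1$ present bonds survives the next with conditional probability $\sigma_k/\sigma_{k-1}$, where
\begin{equation}
\sigma_k=\Prob\big(|h|>|J_1|+\cdots+|J_k|\big).
\end{equation}
The simplex $\sum_l|J_l|<|h|$ has volume $(2|h|)^k/k!$, and on it $e^{-h^2/2}\le\prod_le^{-J_l^2/2}\le1$. Consequently
\begin{equation}
(1+\Hr^2)^{-(k+1)/2}\le
\frac{k!\,\sigma_k}{(2/\pi)^{k/2}\Hr^kM_k}\le1 ,
\end{equation}
where $M_k$ is the $k$th absolute moment of a unit Gaussian. For $k=1,\dots,6$ the numbers $\sqrt{2/\pi}\,M_k/(kM_{k-1})$ are $2/\pi$, $1/2$, $4/(3\pi)$, $3/8$, $16/(15\pi)$ and $5/16$. Hence
\begin{equation}
\frac{\sigma_k}{\sigma_{k-1}}\ge\kappa\equiv\frac{5}{16}\,\frac{\Hr}{(1+\Hr^2)^{7/2}} .
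\end{equation}

Each test thus topples a site with conditional probability at most $x(1-\kappa)$. The toppled set can then be coupled to lie within the boundary cluster of independent bond percolation with this parameter. Below $x_c$, that cluster reaches the center of the cube with a probability exponentially small in its side~\cite{grimmett}. By Theorem 3, the ground state is unique, and the influence of the boundary decays exponentially, whenever
\begin{equation}
x(1-\kappa)<x_c .
\label{dilute}
\end{equation}
Scaling up the fields can only shrink the cascade, so the conclusion persists for all larger $\Hr$.

For \textit{every} $\Hr>0$, Eq.~(\ref{dilute}) holds in a range of concentrations above $x_c$. At the field $\Hr=0.3$ of Ref.~\cite{yk} it covers $x\le1.07\,x_c$. As $x$ decreases to $x_c$ it gives
\begin{equation}
H_{\rm AT}\le\left(\frac{16}{5x_c}+o(1)\right)(x-x_c).
\end{equation}
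If instead $|h|$ is exponentially distributed, $\sigma_k/\sigma_{k-1}$ does not depend on $k$. On the undiluted lattice the condition then becomes $\Prob(|h|<|J|)<x_c$, with the percolation threshold in place of $1/\mu$.

In summary, the three-dimensional Gaussian spin glass has no AT line for $\Hr\ge2.91$ at any temperature, and none at the lower fields of Table~\ref{tab}. These statements hold in the thermodynamic limit and involve no extrapolation in size. They fall short of the droplet prediction $H_{\rm AT}=0$: at $\Hr=0.3$, below the zero-field transition temperature, the evidence for the undiluted lattice remains numerical. Since Theorems 1--3 hold on every graph, including the Bethe lattice, a proof for all fields will have to make further use of the geometry of three dimensions.

\end{document}
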